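# The homotopy type of the complex of planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar graphs on $n$ labelled vertices form a simplicial complex $P_n$. We determine its homotopy type for every $n$. It is a wedge of suspended joins of the spaces $\mathbb{CP}^d/\text{conjugation}$, with multiplicities given by an explicit generating function. The integral homology of $P_n$ is therefore a sum of shifted homologies of products of real Grassmannians. It has 2-torsion as soon as $n\ge 6$, and its total Betti number modulo 2 exceeds the rational one by an exponential factor. The same formula, with $\mathbb{RP}^d$ as building block, holds for outerplanar graphs and for series-parallel graphs.

## Introduction

A graph property that is preserved by deleting edges defines a simplicial complex, whose faces are the edge sets of the graphs on $\{1,\dots,n\}$ with the property. These complexes underlie the approach of Kahn, Saks and Sturtevant to evasiveness [8], and they occur in Vassiliev's theory of knot invariants.

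Several of them are wedges of spheres. This is classical for forests and for disconnected graphs. It was proved for not 2-connected graphs by Babson, Björner, Linusson, Shareshian and Welker [1] and by Turchin [13], and for not 3-connected graphs by Jonsson [6]. Jonsson's monograph [7] surveys the subject. Planarity was among the first properties proved to be evasive [2], but to our knowledge neither the homotopy type nor the integral homology of its complex $P_n$ has been determined.

This article determines both, using the decompositions of a graph along its cut vertices and along its 2-cuts. We first require only the block containing a root vertex to be planar. The decomposition by 2-cuts lets us replace this block by a map on the sphere, taken up to reflection. Placing the edges at the root along a circle then presents the resulting space as a quotient by $O(2)$. We split the space before taking the quotient, one vertex at a time. The decomposition by cut vertices then reduces the whole complex to this case.

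**Main results.** Let $Q_d$ be the quotient of $\mathbb{CP}^d$ by complex conjugation. Thus $Q_1$ is a disc, and $Q_2$ is the 4-sphere by the Kuiper–Massey theorem [10]. Let $u_1,u_2,\dots$ be indeterminates, and define $\rho(t)$ and $\lambda=\lambda(x)$ by

$$
\rho(t)=\sum_{d\ge1}u_d\frac{t^{d+2}}{(d+2)!},\qquad 1-e^{-\lambda}=x\,e^{\rho(\lambda)},\qquad \lambda(0)=0. \tag{1}
$$

Define polynomials $m_n(u_1,u_2,\dots)$ by

$$
\sum_{n\ge1}m_n\frac{x^{n-1}}{(n-1)!}=\exp\Big(\int_0^{\lambda(x)}e^t\rho'(t)\,dt\Big). \tag{2}
$$

We write $\Sigma$ for suspension and $*$ for join.

**Theorem 1.** *For $n\ge5$, the complex $P_n$ is homotopy equivalent to a wedge of spaces*
$$\Sigma^{n-1}(Q_{d_1}*\cdots*Q_{d_l}).$$
*The number of copies of this space is the coefficient of $u_{d_1}\cdots u_{d_l}$ in $m_n$.*

Joins involving $Q_1$ are contractible, so one may set $u_1=0$ here. For $n\le4$ every graph is planar.

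**Theorem 2.** *Let $n\ge5$.*

1. *With the same multiplicities,*
$$\widetilde H_q(P_n;\mathbb Z)\cong\bigoplus H_{q-n+2-5l}\big(\mathrm{Gr}_2(\mathbb R^{d_1})\times\cdots\times \mathrm{Gr}_2(\mathbb R^{d_l});\mathbb Z\big),\qquad d_j\ge2 .$$
2. *The complex $P_n$ is $(n+2)$-connected and not $(n+3)$-connected. Its homology has torsion if and only if $n\ge6$, and all this torsion has order 2.*
3. *The total Betti numbers of $P_n$ over $\mathbb F_2$ and over $\mathbb Q$ are asymptotic to $c_2n^{-5/2}\gamma_2^n\,n!$ and $c_0n^{-5/2}\gamma_0^n\,n!$ respectively, where $c_0,c_2>0$ and $\gamma_2>\gamma_0$. Numerically, $\gamma_2\approx1.69$ and $\gamma_0\approx1.61$.*

**Theorem 3.** *For $n\ge4$, Theorem 1 holds for the complex of outerplanar graphs and for the complex of $K_4$-minor-free graphs, with $\mathbb{RP}^d$ in place of $Q_d$.*

Three ingredients have close precedents. The components of $G-r$, for a fixed vertex $r$, are used in [1]. Cancelling an edge across a 2-cut of Tutte's decomposition [14] is in the spirit of [6] and of Willwacher's work on the triconnected graph complex [15]. Our weighted maps, with a circle attached to a vertex, are a variant of the ribbon graph spaces and circle bundles of Kontsevich [9].

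## 1. Definitions

### 1.1. Splittings

For a locally compact space $Y$, let $Y^+$ be its one-point compactification. Cohomology is integral Čech cohomology, so that $\widetilde H^*(Y^+)=H_c^*(Y)$. A *partial map* from $Y$ to $Y'$ is a proper map from an open subset of $Y$ to $Y'$. It induces a pointed map $Y^+\to Y'^+$.

A *splitting* of a pointed compact space $X$ is a finite family of pointed maps $X\to Y_\alpha$ that induces an isomorphism $\bigoplus_\alpha\widetilde H^*(Y_\alpha)\to\widetilde H^*(X)$. Splittings can be composed, and a smash product of splittings is a splitting by the Künneth formula.

The five lemma gives the *filtration principle*: a family of maps that preserves finite closed filtrations of $X$ and of the $Y_\alpha$ is a splitting if it induces a splitting on each successive quotient.

We use three known results.

* **(T1)** Let $g:Y\to Y'$ be a continuous map of locally compact Hausdorff spaces. If all fibres have $H_c^*=0$, then $H_c^*(Y)=0$. If $g$ is proper and all fibres are contractible, then $g$ induces an isomorphism on $H_c^*$. Both follow from the Leray spectral sequence [3].
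* **(T2)** Let a compact Lie group act with finitely many orbit types on a compact metrizable space of finite dimension. If the space is acyclic, so is its orbit space (Oliver [11]).
* **(T3)** Let $g:X\to X'$ be a cohomology isomorphism between spaces with the homotopy type of finite complexes. By obstruction theory, every map from $X$ to a simply connected complex factors through $g$ up to homotopy.

### 1.2. Spaces of weighted graphs

Vertex sets are finite and totally ordered. A *weighted graph* on $V$ is a vector $w\in[0,\infty)^{\binom V2}$, whose edges are the pairs of positive weight. We write $|w|$ for the total weight, $w[U]$ for the subgraph induced on $U$, and $w(U,U')$ for the total weight between disjoint sets $U$ and $U'$.

Let $\mathcal P(V)$, $\mathcal A(V)$ and $\mathcal C(V)$ be the spaces of planar, connected, and connected planar weighted graphs on $V$. For $|V|=n$, the complex $P_n$ is the subspace $|w|=1$ of $\mathcal P(V)$, and $\mathcal P(V)^+=\Sigma P_n$. The known homotopy type of the complex of disconnected graphs [1, Proposition 2.1] gives

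$$
\mathcal A(V)^+\simeq\bigvee_{(n-1)!}\mathbb S^{n-1}. \tag{3}
$$

We fix such a splitting into spheres for each $V$.

Now let $V=K\sqcup\{r\}$. We call $r$ the *root* and its edges the *spokes*. For $K\neq\emptyset$, let $\mathcal E(K)$ be the space of connected weighted graphs on $V$ for which $w[K]$ is connected. Such a graph is *pendant at $a$* if $a$ is the only neighbour of $r$.

A subscript 1 denotes the subspace on which the spokes have total weight 1. Sending $w$ to $|w|$ and to its multiple in $\mathcal E_1(K)$ identifies $\mathcal E(K)$ with $(0,\infty)\times\mathcal E_1(K)$. Moreover $\mathcal E_1(K)$ is the product of $\mathcal A(K)$ and a simplex. By suspension, (3) therefore gives a splitting $\mathfrak E(K)$ of $\mathcal E(K)^+$ into $(k-1)!$ spheres $\mathbb S^k$, where $k=|K|$. It restricts to a splitting on the graphs pendant at any given vertex.

## 2. Tree-decompositions

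### 2.1. Decomposition by cut vertices

In a graph of $\mathcal E(K)$, the root lies in a unique block, the *root block*. Let its vertex set be $T\cup\{r\}$. The tree of blocks gives a partition $K=\bigsqcup_{t\in T}U_t$ with $t\in U_t$. The graph is the union of its root block and of one connected graph on each $U_t$. A connected subset of $K$ that meets two different sets $U_t$ and $U_{t'}$ contains both $t$ and $t'$.

We use two closed subspaces
$$\mathcal D(K)\subset\mathcal W(K)\subset\mathcal E(K).$$
In $\mathcal D(K)$ the whole graph is planar. In $\mathcal W(K)$ only the root block is required to be planar.

### 2.2. Decomposition by 2-cuts

A *2-cut* of a 2-connected graph $\Gamma$ is a pair $\{u,v\}$ whose removal disconnects $\Gamma$. It is *free* if $\Gamma-uv$ contains three internally disjoint paths from $u$ to $v$. The pair $uv$ need not be an edge.

**Lemma 4.** *Let $\Gamma$ be 2-connected.*

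1. *If $\{u,v\}$ is a free 2-cut, then $\Gamma-uv$ and $\Gamma+uv$ are 2-connected. They have the same 2-cuts and the same free 2-cuts.*
2. *If $\Gamma$ has no free 2-cut, then it is 3-connected or outerplanar.*

*Proof.* (1) No set of at most two other vertices separates $u$ from $v$ in $\Gamma-uv$. This gives the statements on 2-connectivity and on 2-cuts.

Let $\{x,y\}\ne\{u,v\}$ be free in $\Gamma+uv$, and suppose that one of its three paths uses $uv$. The pair $\{u,v\}$ does not separate $x$ from $y$, so some component $A$ of $\Gamma-u-v$ contains neither. A path from $x$ to $y$ entering $A$ must enter and leave through $u$ and $v$. Hence none of the three paths enters $A$, and we can replace $uv$ by a path through $A$.

(2) Without 2-cuts, $\Gamma$ is 3-connected or a triangle. Otherwise, since no 2-cut is free, each 2-cut $\{u,v\}$ leaves exactly two components. Let $A$ be one of them. We show by induction on $|A|$ that $\Gamma[A\cup\{u,v\}]$ has a Hamiltonian path from $u$ to $v$ whose chords do not cross.

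There are no two internally disjoint $u$–$v$ paths through $A$, because the other component would supply a third. By Menger's theorem, some $x\in A$ meets all $u$–$v$ paths through $A$. Each component of $A-x$ then has neighbourhood $\{u,x\}$ or $\{x,v\}$. There is at most one of each kind, since a 2-cut leaves only two components. If a kind is absent, the corresponding pair is an edge. We apply the induction hypothesis and concatenate.

Joining the paths on the two sides of a 2-cut shows that $\Gamma$ is outerplanar. ∎

## 3. Using the decomposition by 2-cuts to treat one planar block

### 3.1. Drawings

A *drawing* consists of a graph $w\in\mathcal W(K)$ and a map $M$ on the oriented sphere that represents its root block. An edge of the block may be represented by several parallel edges, with positive weights adding up to its weight. No face may be a *bigon*, that is, bounded by two distinct parallel edges. Maps are taken up to orientation-preserving homeomorphisms that respect the labels.

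There are finitely many combinatorial types of drawings, and the drawings of one type form an open orthant. Suppose that some weights become zero and the graph stays in $\mathcal W(K)$. We then *reduce* it:

* delete the edges of weight zero;
* keep the embedding of the new root block only;
* merge parallel edges that bound a bigon of this block or that lie outside it, adding their weights.

Reducing in two steps has the same effect as reducing once. These identifications define a space $\widehat{\mathcal W}(K)$ whose compactification is a finite CW complex. Continuity can be checked on each orthant together with its faces. The projection to $\mathcal W(K)$ is proper, and the group $C_2$ acts by mirror image.

**Lemma 5.** *The projection $\widehat{\mathcal W}(K)/C_2\to\mathcal W(K)$ induces an isomorphism on $H_c^*$.*

*Proof.* Stratify both spaces by the vertex set of the root block, its set of 2-cuts, and its set of free 2-cuts. When edges are deleted, the first set shrinks. If it is unchanged, the second grows. If both are unchanged, the third shrinks. The strata are thus the layers of a closed filtration, and we can treat them separately.

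Suppose that a stratum has a free 2-cut $\{u,v\}$. By Lemma 4, deleting all copies of $uv$ maps the stratum to itself. In a map without such edges, the number $p$ of faces containing both $u$ and $v$ is positive, because $\{u,v\}$ is a 2-cut. Each of these faces can receive one copy of $uv$, and the result stays in the stratum.

The nonempty fibres of the deletion are therefore $[0,\infty)$ in $\mathcal W(K)$. In $\widehat{\mathcal W}(K)/C_2$ they are $[0,\infty)^p$, possibly divided by an involution permuting the coordinates. All of these have a factor $[0,\infty)$, so both strata have $H_c^*=0$ by (T1).

On the other strata, the root block is an edge, is 3-connected, or is outerplanar. The ends of two parallel edges of $M$ form a 2-cut. In the first two cases the fibre of the projection is therefore a point, by Whitney's uniqueness theorem.

In the outerplanar case, the edges of the Hamiltonian cycle are not doubled, and the weight of each chord is divided freely between the two sides of this cycle. The fibre is a cube divided by its central symmetry, which is contractible. We conclude by (T1). ∎

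### 3.2. Frames

Give the circle length 1. A *frame* of a drawing $x\in\widehat{\mathcal W}_1(K)$ is a step function $f$ from the circle to $K$ that lists the spokes of $M$ in their cyclic order. A spoke $ra$ of weight $s$ gives an arc of length $s$ on which $f=a$. Consecutive spokes have different ends, because there is no bigon.

Let $\widetilde{\mathcal W}(K)$ be the space of pairs $(x,f)$, with convergence in measure for $f$. A frame remains a frame under reduction, so the projection to $\widehat{\mathcal W}_1(K)$ is proper.

A connected subset of $K$ meets the root block in a connected or empty set. Planarity of $M$ therefore gives:

> $(*)$ If $U$ and $J$ are disjoint connected subsets of $K$, then the spokes ending in $U$ do not interleave with those ending in $J$.

The group $O(2)$ acts on $\widetilde{\mathcal W}(K)$. Rotations act on $f$, and reflections act on both $f$ and $x$. The frames of a drawing form one orbit of $SO(2)$. By $(*)$, this orbit is free unless the root block is an edge. Hence there are finitely many orbit types, and

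$$
\widetilde{\mathcal W}(K)/O(2)=\widehat{\mathcal W}_1(K)/C_2. \tag{4}
$$

### 3.3. Removing a vertex

Let $c(k,j)$ be the number of permutations of $k$ elements with $j$ cycles. Let $O(2)$ act diagonally on $\mathbb C^i$.

**Proposition 6.** *Let $k=|K|$. The space $\widetilde{\mathcal W}(K)^+$ has a splitting by $O(2)$-equivariant maps, with $c(k,i+1)$ maps to $\mathbb S^{k-1}\wedge(\mathbb C^i)^+$ for each $i\ge0$. The maps with $i=0$ are the projection to $\mathcal A(K)^+$ followed by (3).*

*Proof.* We use induction on $k$. Fix $b\in K$.

**The maps.** For each partition $K=U\sqcup J$ with $b\in U$ and $J\ne\emptyset$, we define an equivariant partial map

$$
\delta_J:\widetilde{\mathcal W}(K)\dashrightarrow\mathcal A(U)\times(0,\infty)\times\mathbb C\times\widetilde{\mathcal W}(J),\qquad (x,f)\mapsto\big(w[U],\,w(U,J),\,z,\,(x',f')\big).
$$

Its domain is the open set on which $w[U]$ and $w[J]$ are connected and $r$ has a neighbour in $J$. By $(*)$, the set $f^{-1}(U)$ is then an arc of length $\ell<1$, possibly empty. The remaining coordinates are as follows.

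* The number $z$ has modulus $\ell/(1-\ell)$ and points to the midpoint of this arc.
* The drawing $x'$ is obtained by deleting $U$, reducing, and dividing the weights of the spokes by $1-\ell$.
* The frame $f'$ is obtained by stretching the complementary arc about its midpoint until it covers the circle.

This is continuous, including at $\ell=0$. It is also proper. Indeed, if the images of a sequence converge, then its weights are bounded and every limit graph satisfies the conditions defining the domain.

We claim that the maps $\delta_J$, together with the projection to $\mathcal A(K)$, form a splitting. The proposition follows from the claim by (3) and induction, since
$$c(k,i+1)=\sum_{U\ni b,\ U\ne K}(|U|-1)!\;c(k-|U|,i)\qquad(i\ge1).$$

**The filtration.** Let $J(x)$ be the union of the components of $w[K]-b$ that contain a neighbour of $r$. It shrinks when edges are deleted, so $|J(x)|$ defines a closed filtration. On the domain of $\delta_J$ we have $J\subset J(x)$.

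The stratum $J(x)=\emptyset$ consists of the graphs pendant at $b$, and it projects homeomorphically to $\mathcal A(K)$. By the filtration principle, it remains to show that $\delta_J$ induces an isomorphism on $H_c^*$ for the stratum $J(x)=J\neq\emptyset$.

Consider first the closed part of this stratum on which $w[J]$ is disconnected. There, $\{r,b\}$ is a 2-cut of the root block, and $r$ and $b$ lie on a cycle avoiding $rb$. Delete the copies of $rb$, rescale the other spokes, and forget the frame. Each nonempty fibre of this map is the product of a circle and $\{s\in[0,\infty)^p:\sum s_j<1\}$, where $p\ge1$ counts the faces containing $r$ and $b$. This part therefore has $H_c^*=0$.

The rest of the stratum is closed in the domain of $\delta_J$, so $\delta_J$ is proper on it. By (T1), it suffices to prove that each of its fibres $\Phi$ is contractible.

**The fibres.** On this stratum, $U\setminus\{b\}$ is attached to the rest of the graph only through $b$. The image under $\delta_J$ determines $f$, and it determines all weights except those from $b$ to $J$, whose sum is fixed. A point of $\Phi$ specifies these weights and the map $M$.

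Let $M'$ be the map of $x'$, with vertex set $T'\cup\{r\}$. Let $J=\bigsqcup_{v\in T'}U_v$ be the partition of Section 2.1 for $x'$.

If $z=0$ and all neighbours of $b$ in $J$ lie in one set $U_v$, then $b$ is outside the root block and $M=M'$. Otherwise $b$ belongs to $M$. Let $M''$ be the root block of $M-b$, before bigons are merged. Since $M$ is 2-connected, the part of $M$ outside $M''$ is connected to $b$, so it lies in one face $F$ of $M''$. The other faces of $M''$ are faces of $M$ and are not bigons. Hence there are two possibilities:

* $M''=M'$;
* $M''$ is $M'$ with one edge doubled, and $F$ is the resulting bigon.

Let $\Phi_0\subset\Phi$ be the subspace on which all neighbours of $b$ in $J$ belong to $T'$. We retract $\Phi$ onto $\Phi_0$.

Suppose that $b\in M$ has a neighbour in $U_v$, and let $N_v$ be the part of $M$ induced on $U_v\cup\{b\}$. It meets the rest of $M$ only at $b$ and $v$. Both $N_v-b$ and the rest of $M$ without $b,v$ are connected. The edges of $N_v$ at $b$ are therefore consecutive, and the face on each side of this bundle contains $v$.

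Draw a new edge $bv$ in each of these two faces. At time $s\in[0,1]$, multiply the weights of the old edges from $b$ to $U_v$ by $1-s$, and divide the removed weight equally between the two new edges. Do this for all $v$ at once, and reduce. If $b\notin M$, transfer the weight to the edge $bv$ in the same way.

This homotopy is linear on each orthant and is compatible with reduction, so it is continuous. It stays in $\Phi$, fixes $\Phi_0$, and ends in $\Phi_0$.

**The space $\Phi_0$ for $z\neq0$.** The direction of $z$ is the point of the frame $f'$ at which the spoke $rb$ is inserted. If this point separates two spokes, it determines a face $F$ of $M'$. Then $\Phi_0$ is the simplex of weight distributions on the vertices of $F$ other than $r$. Otherwise the point lies inside a spoke $ra$. Then $a$ is the only possible neighbour of $b$ in $J$, and $\Phi_0$ is a point.

**The space $\Phi_0$ for $z=0$.** For each face $F$ of $M'$, we have the simplex on the vertices of $F$ other than $r$. Different simplices meet only at vertices. For each edge $uv$ of $M'-r$, we also have a disc of drawings in which $b$ lies between two copies of this edge. It is glued along the edge $uv$ of each of the two adjacent simplices.

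Collapse each disc to an edge. We obtain the connected plane graph $M'-r$, with a simplex attached along the boundary cycle of each face avoiding $r$, and a simplex attached along a path for each face containing $r$. This is homotopy equivalent to a connected plane graph with all its bounded faces filled, so it is contractible. ∎

### 3.4. Taking the quotient

**Proposition 7.** *The space $\mathcal W(K)^+$ has a splitting $\mathfrak E(K)\cup\mathfrak K(K)$, where $\mathfrak K(K)$ consists of $c(k,d+2)$ maps to $\Sigma^k(\Sigma Q_d)$ for each $d\ge1$. All these maps are suspensions of maps on $\mathcal W_1(K)^+$. Each map in $\mathfrak K(K)$ is null-homotopic on the graphs pendant at any given vertex.*

*Proof.* Suspend the maps of Proposition 6 and add them along the suspension coordinate. This gives one equivariant map to a wedge, and its mapping cone is acyclic. By (T2), the orbit space of this cone is acyclic. The maps induced on the orbit space (4) thus form a splitting.

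For $i\geq1$, the space $\mathbb C^i/O(2)$ is the open cone over $Q_{i-1}$. The target becomes $\mathbb S^{k-1}\wedge\Sigma Q_{i-1}$, which is simply connected, and which is contractible for $i=1$. By Lemma 5 and (T3), these maps factor through $\mathcal W_1(K)^+$ up to homotopy. The maps with $i=0$ already do. We discard those with $i=1$ and suspend.

By (3), the compactified space of graphs pendant at a given vertex is homotopy equivalent to a wedge of $k$-spheres. The last assertion follows because $\Sigma^{k+1}Q_d$ is $k$-connected. ∎

## 4. Using the decomposition by cut vertices to treat all planar graphs

### 4.1. Contraction maps

To separate the blocks of a graph, we contract the parts that hang from them. Contraction alone forgets the vertex through which such a part is reached from the root. We record this by a hitting distribution, which varies continuously with the weights.

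A *pattern* $\sigma$ on $(V,r)$ is a partition $K=S\sqcup B_1\sqcup\dots\sqcup B_l$, with an *anchor* $v_j\in S\cup\{r\}$ for each $j$. The set $S$ may be empty. The sets $B_j$ are nonempty and are numbered by increasing least element. The *class* of $v\in S\cup\{r\}$ is the union of $\{v\}$ and the sets anchored at $v$. The pattern is *inner* if no anchor is $r$.

For $w\in\mathcal C(V)$, put
$$t_j=w\Big(B_j,\ \{v_j\}\cup\bigcup_{i<j,\ v_i=v_j}B_i\Big).$$
Consider the open set on which every $w[B_j]$ is connected and every $t_j$ is positive. On this set all classes are connected, and we define two kinds of graphs.

* The graph $w/\sigma$ on $S\cup\{r\}$ is obtained by contracting the classes, adding the weights of parallel edges, and deleting loops.
* The graph $w_j$ is $w[B_j]$ with a new root, joined to each $a\in B_j$ with weight $t_j\mu_j(a)$. Here $\mu_j(a)$ is the probability that the random walk on $w$, started at $r$ and stepping proportionally to the weights, first enters $B_j$ at $a$.

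**Lemma 8.** *The formula $\Psi_\sigma(w)=(w/\sigma,w_1,\dots,w_l)$ defines a partial map*
$$\mathcal C(V)\dashrightarrow\mathcal C(S\cup\{r\})\times\prod_j\mathcal D(B_j).$$
*It commutes with scaling and preserves total weight. If $\sigma$ is inner, it restricts to a partial map from $\mathcal D(K)$ to $\mathcal D(S)\times\prod_j\mathcal D(B_j)$.*

*Proof.* The graph $w/\sigma$ is a minor of $w$. So is $w_j$, since the support of $\mu_j$ is the neighbourhood of the component of $r$ in $w-B_j$. Hence both are planar.

Since $w$ is connected, $\mu_j$ is determined by a nonsingular linear system and is continuous. It is invariant under scaling. Each edge is counted in exactly one of $w/\sigma$, the $w[B_j]$ and the $t_j$, so total weight is preserved.

If the images of a sequence converge, the sequence is therefore bounded. Every limit point is planar, has connected $w[B_j]$ and positive $t_j$, and has a connected contraction. It thus lies in the domain, which proves properness.

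For inner $\sigma$, the graph $w[K]$ is connected exactly when $(w/\sigma)[S]$ is. This gives the last assertion. ∎

### 4.2. Connected planar graphs

We define three families of maps recursively. In each, $\nu_j$ ranges over $\mathfrak N(B_j)$.

* The family $\mathfrak N(K)$ on $\mathcal D(K)^+$ consists of the maps $(\kappa\wedge\nu_1\wedge\dots\wedge\nu_l)\circ\Psi_\sigma$, with $\sigma$ inner and $\kappa\in\mathfrak K(S)$.
* The family $\mathfrak L(K)$ on $\mathcal D(K)^+$ is defined in the same way, with $\mathfrak E(S)$ in place of $\mathfrak K(S)$.
* The family $\mathfrak C(V,r)$ on $\mathcal C(V)^+$ consists of the maps $(\iota\wedge\nu_1\wedge\dots\wedge\nu_l)\circ\Psi_\sigma$, with $\sigma$ arbitrary and $\iota$ the inclusion into $\mathcal A(S\cup\{r\})^+$.

**Proposition 9.**

1. *Each map in $\mathfrak N(K)$ is null-homotopic on the graphs pendant at any given vertex.*
2. *The family $\mathfrak N(K)\cup\mathfrak L(K)$ is a splitting of $\mathcal D(K)^+$.*
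3. *The family $\mathfrak C(V,r)$ is a splitting of $\mathcal C(V)^+$.*

*Proof.* If $w$ is pendant at $a$, then $w/\sigma$ is pendant at the class of $a$. So (1) follows from Proposition 7. We prove (2) and (3) by induction on $|K|$. Statement (3) is trivial for $K=\emptyset$.

**Proof of (2).** By Proposition 7, it suffices to prove the statement before $\mathfrak E(S)\cup\mathfrak K(S)$ is applied, that is, with $\mathcal W(S)^+$ as the first factor of each target. Filter the source and the targets by the size of the root block.

Let $w$ have root block $T\cup\{r\}$ and partition $(U_t)_{t\in T}$. Apart from $r$, every vertex of the root block of $w/\sigma$ is a class meeting $T$. So the maps preserve the filtrations.

The size is unchanged exactly when no class contains two vertices of $T$. In that case each class lies in one set $U_t$, and the root block is unchanged up to the names of its vertices. For $B_j\subset U_t$, every walk from $r$ reaches $B_j$ through $t$. Hence $\mu_j$ is the hitting distribution from $t$ in $w[U_t]$.

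The successive quotients of the source are wedges, over $T$ and $(U_t)$, of the spaces
$$\mathcal B(T)^+\wedge\bigwedge_{t\in T}\mathcal C(U_t)^+,$$
where $\mathcal B(T)$ is the space of planar blocks on $T\cup\{r\}$. Consider one such summand, and a pattern whose classes each lie in one set $U_t$.

If some $t\in T$ belongs to a set $B_j$, then $w_j$ is pendant at $t$. By (1), the induced map is null-homotopic.

Otherwise $T\subset S$, and $\sigma$ amounts to one pattern on each $(U_t,t)$. The maps of this kind form the smash product of the identity of $\mathcal B(T)^+$ with the families $\mathfrak C(U_t,t)$. This is a splitting by induction.

Each summand in the successive quotients of the targets arises in this way from exactly one source summand. Indeed, it determines $T$, and we recover $U_t$ by expanding the classes. The filtration principle proves (2).

**Proof of (3).** Let $e(w)$ be the number of components of $w-r$, and let $l_r$ be the number of sets $B_j$ anchored at $r$. These sets, together with the components of $w/\sigma-r$ after expanding the classes, partition $K$ into connected sets. Hence
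$$e(w/\sigma)+l_r\ge e(w).$$
Filter the source by the closed conditions $e(w)\ge q$, and the targets by $e(w/\sigma)+l_r\ge q$.

The successive quotients of the source are wedges of the spaces $\bigwedge_i\mathcal D(K_i)^+$, over the partitions $(K_i)$ of $K$. Equality holds above exactly when each $K_i$ is either a single set anchored at $r$ or a union of classes of vertices of $S$. The hitting distributions can then be computed within $K_i\cup\{r\}$.

In the first case, $w_j=w[K_i\cup\{r\}]$, and the maps on this factor form $\mathfrak N(K_i)$. In the second case they are the maps of $\mathfrak L(K_i)$ before the splitting $\mathfrak E$ is applied. By (2), the two kinds together form a splitting. Each target summand again comes from exactly one partition, so the filtration principle proves (3). ∎

### 4.3. All planar graphs

Let $\mathcal Z(K)$ be the space of planar graphs on $V$ for which $w[K]$ is connected. It contains $\mathcal D(K)$ as the open subset on which $r$ is not isolated.

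Let $a=\min K$. Let $\mathfrak L_0(K)\subset\mathfrak L(K)$ consist of the maps whose pattern has $a\in S$, and put
$$\mathfrak M(K)=\big(\mathfrak N(K)\cup\mathfrak L(K)\big)\setminus\mathfrak L_0(K).$$

**Lemma 10.** *Composed with the collapse $\mathcal Z(K)^+\to\mathcal D(K)^+$, the family $\mathfrak M(K)$ is a splitting of $\mathcal Z(K)^+$.*

*Proof.* Let $\Pi=(0,\infty)\times\mathcal C(K)$ be the subspace of $\mathcal D(K)$ of graphs pendant at $a$. The complement of $\mathcal D(K)\setminus\Pi$ in $\mathcal Z(K)$ is $[0,\infty)\times\mathcal C(K)$, which has $H_c^*=0$. The composite
$$H_c^*(\mathcal D(K)\setminus\Pi)\to H_c^*(\mathcal D(K))\to H_c^*(\mathcal Z(K))$$
is therefore an isomorphism. The long exact sequence of $\Pi\subset\mathcal D(K)$ then gives
$$H_c^*(\mathcal D(K))\cong H_c^*(\mathcal Z(K))\oplus H_c^*(\Pi).$$

On $\Pi$, the family $\mathfrak L_0(K)$ is the suspension of $\mathfrak C(K,a)$ followed by the splittings $\mathfrak E(S)$. It is thus a splitting by Proposition 9(3).

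Every map in $\mathfrak M(K)$ is null-homotopic on $\Pi$ by Proposition 9(1). Indeed, either it lies in $\mathfrak N(K)$, or $a$ belongs to some $B_j$ and $w_j$ is pendant at $a$.

The isomorphism of Proposition 9(2) is therefore block triangular, with one invertible diagonal block. The other diagonal block is invertible too. ∎

**Proposition 11.** *Let $\sigma$ range over the patterns with $S=\emptyset$, and let $\phi_j\in\mathfrak M(B_j)$. The maps $(\phi_1\wedge\dots\wedge\phi_l)\circ\Psi_\sigma$, composed with the collapse $\mathcal P(V)^+\to\mathcal C(V)^+$, form a splitting of $\mathcal P(V)^+$.*

*Proof.* Filter by $e(w)$. The successive quotients are wedges of the spaces $\bigwedge_i\mathcal Z(K_i)^+$. On the domain of $\Psi_\sigma$, the sets $B_j$ refine the components $K_i$, so $l\ge e(w)$. When equality holds, the induced map is the smash product of the collapses $\mathcal Z(K_i)^+\to\mathcal D(K_i)^+$. Apply Lemma 10 and the filtration principle. ∎

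Each target of this splitting has the form
$$\Sigma^{n-1}(\Sigma Q_{d_1}\wedge\dots\wedge\Sigma Q_{d_l})\simeq\Sigma^n(Q_{d_1}*\dots*Q_{d_l}),$$
where $l$ now counts all the maps $\kappa$ used.

We can remove one suspension. The maps of Proposition 7 use total weight as their suspension coordinate, and each $\Psi_\sigma$ commutes with scaling and preserves total weight. Restricting to total weight 1 therefore gives a splitting of $P_n$, with targets $\Sigma^{n-1}(Q_{d_1}*\dots*Q_{d_l})$.

The complex $P_n$ contains all graphs with three edges, so it is simply connected. It is homotopy equivalent to its quotient by the closed star of the edge $12$. A graph outside this star has both an edge at vertex 1 and an edge avoiding vertex 1. The proportion of weight at vertex 1 is thus a suspension coordinate on the quotient.

We add the maps of the splitting along this coordinate. The sum is a cohomology isomorphism from $P_n$ to the wedge of the targets. Both spaces are simply connected finite complexes, so it is a homotopy equivalence. To prove Theorem 1, it remains to count the targets.

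### 4.4. Obtaining the equations

Give each map the monomial $u_{d_1}\cdots u_{d_l}$ of its target. Let $N,L,L_0,M$ be the exponential generating functions of $\mathfrak N,\mathfrak L,\mathfrak L_0,\mathfrak M$, with $x$ marking the elements of $K$.

A vertex of $S$, with the sets anchored at it and their maps $\nu_j$, has generating function $y=xe^N$. Proposition 7 gives

$$
L=\sum_{s\ge1}(s-1)!\frac{y^s}{s!}=-\log(1-y),\qquad N=\sum_{s,d\ge1}u_d\,c(s,d+2)\frac{y^s}{s!}=\rho(L).
$$

Hence $L$ is the series $\lambda$ of (1). Distinguishing the least element of $K$ gives $L_0'=e^N/(1-y)=e^{N+\lambda}$. On the other hand, $\lambda'=e^\lambda y'=e^{N+\lambda}+ye^\lambda N'$. Since $M=N+\lambda-L_0$, we obtain

$$
M'=(1+ye^\lambda)N'=e^\lambda\rho'(\lambda)\lambda'.
$$

Thus $M=\int_0^\lambda e^t\rho'(t)\,dt$. The family in Proposition 11 has generating function $e^M$, which is (2). This proves Theorem 1. ∎

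To first order in the $u_d$, we may substitute $\lambda=-\log(1-x)$ in $M'$. The coefficient of $u_d$ in $M'$ is then $[t^{d+1}](1-x)^{-2-t}$. The linear part of $m_n$ is therefore given by

$$
[u_d]\,m_n=[t^{d+1}]\,(t+2)(t+3)\cdots(t+n-1). \tag{5}
$$

### 4.5. Homology

*Proof of Theorem 2.* We have $\Sigma Q_d=(\mathbb C^{d+1}/O(2))^+$. Gram matrices identify $\mathbb C^{d+1}/O(2)$ with the real positive semidefinite matrices of size $d+1$ and rank at most 2.

Consider the closed subset on which the first $d$ vectors span at most a line. Its compactification is contractible, as one sees by increasing the last diagonal entry to infinity. A point of the complement consists of a plane in $\mathbb R^d$, a positive definite form on it, and a vector in it. The complement is thus the total space of $\mathrm{Sym}^2\xi\oplus\xi$, where $\xi$ is the tautological bundle on $\mathrm{Gr}_2(\mathbb R^d)$.

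This bundle has rank 5. It is orientable, since its first Stiefel–Whitney class is $3w_1(\xi)+w_1(\xi)=0$. The Thom isomorphism for products of these bundles gives (1).

Each summand of Theorem 1 is simply connected and has no reduced homology below degree $n+3$. By (5), the summand $\Sigma^{n-1}Q_2=\mathbb S^{n+3}$ occurs for all $n\ge5$, and $\Sigma^{n-1}Q_3$ occurs for all $n\ge6$. The latter has torsion, because $\mathrm{Gr}_2(\mathbb R^3)=\mathbb{RP}^2$. All torsion in the homology of real Grassmannians has order 2 [4], and the Künneth formula extends this to products. Since $P_5=\mathbb S^8$, this proves (2).

The total Betti number of $\mathrm{Gr}_2(\mathbb R^d)$ is $\binom d2$ over $\mathbb F_2$ and $\lfloor d/2\rfloor$ over $\mathbb Q$. Substitute either sequence for $u_d$. Then $\rho$ is entire, and
$$y=x\varphi(y),\qquad \varphi(y)=\exp\rho(-\log(1-y)).$$
The series $\varphi$ is aperiodic, has nonnegative coefficients, and tends to infinity at its radius of convergence 1. By [5, Theorem VI.6], $y(x)$ has a unique dominant singularity, of square-root type, at
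$$\gamma^{-1}=\max_{t>0}\,(1-e^{-t})e^{-\rho(t)},$$
and its value there lies in $(0,1)$.

As a function of $y$, the series $e^M$ is analytic for $|y|<1$ and has positive derivative on $(0,1)$. Singularity analysis gives the asymptotic form in (3). Finally, $\rho(t)$ is strictly larger over $\mathbb F_2$ than over $\mathbb Q$ for every $t>0$. Hence $\gamma_2>\gamma_0$. ∎

## 5. Using a reflection to treat outerplanar and series-parallel graphs

*Proof of Theorem 3.* Apart from Proposition 7, Sections 4.1–4.4 use three properties of the class of planar graphs:

* it is closed under minors;
* a graph belongs to it exactly when all its blocks do;
* it contains all graphs with at most three edges.

Both new classes have these properties. It therefore suffices to prove Proposition 7 for them, with $\mathbb{RP}^d$ in place of $Q_d$.

**Outerplanar graphs.** Let $\tau\in O(2)$ be complex conjugation. Suppose that a drawing equals its mirror image. Then its map is invariant under a reflection of the sphere that fixes every vertex. All vertices lie on the fixed circle, and the edges off this circle come in mirror pairs. So the root block is outerplanar.

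Conversely, each outerplanar root block has exactly one symmetric drawing, the centre of the cube in the proof of Lemma 5. Its $\tau$-invariant frames form one orbit under the half-turn. Hence $\widetilde{\mathcal W}(K)^\tau/\{\pm1\}$ is the outerplanar version of $\mathcal W_1(K)$.

The maps of Proposition 6 restrict to a splitting of this fixed set, by the same filtration. Only the fibres need to be checked again.

* When $w[J]$ is disconnected, the fibre consists of two copies of $[0,1)$, with the weight of the chord $rb$ as coordinate. It has $H_c^*=0$.
* The retraction of $\Phi$ onto $\Phi_0$ commutes with $\tau$.
* If $z$ is real and nonzero, its direction is fixed by $\tau$, so it does not separate two spokes of a symmetric frame. Then $\Phi_0$ is a point.
* If $z=0$, then in $\Phi_0^\tau$ either $b$ has one neighbour in $T'$, or it lies between two equal halves of an edge of the Hamiltonian cycle of $M'$ that avoids $r$. So $\Phi_0^\tau$ is a path, possibly a single point.

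The targets are now $\mathbb S^{k-1}\wedge(\mathbb R^i)^+$. We apply (T2) to the group $\{\pm1\}$ and use $(\mathbb R^i/\pm1)^+=\Sigma\mathbb{RP}^{i-1}$. The argument for pendant graphs is unchanged.

**$K_4$-minor-free graphs.** No 3-connected graph is $K_4$-minor-free. No outerplanar graph has a free 2-cut, since a free 2-cut gives a subdivision of $K_{2,3}$. By Lemma 4, the outerplanar version of $\mathcal W(K)$ is thus obtained from the $K_4$-minor-free version by removing exactly the strata with a free 2-cut $\{u,v\}$.

Adding $uv$ creates no $K_4$ minor, because the new root block is a clique-sum along $uv$ of minors of the old one. These strata therefore have $H_c^*=0$, as in Lemma 5. The inclusion of the outerplanar version is a cohomology isomorphism, and (T3) extends its splitting. ∎

## 6. Conclusion

A single series describes the complexes of planar, outerplanar and series-parallel graphs. The building blocks are the orbit spaces $\mathbb C^i/O(2)$ in the planar case and $\mathbb R^i/O(1)$ in the other two.

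The reduction of Section 4 applies to any class with the three properties listed in Section 5, once a splitting as in Proposition 7 is known for one block. Our splittings depend on the order of the vertices, so they do not determine the action of the symmetric group on homology. It would be interesting to compute this action, as was done for disconnected graphs [12] and for not 2-connected graphs [1].

## Appendix. First terms

For planar graphs we set $u_1=0$.

| $n$ | $m_n$ | $\widetilde\chi(P_n)$ |
|---|---|---|
| 5 | $u_2$ | $1$ |
| 6 | $14u_2+u_3$ | $-15$ |
| 7 | $155u_2+20u_3+u_4$ | $177$ |
| 8 | $1665u_2+295u_3+27u_4+u_5$ | $-2016$ |
| 9 | $18424u_2+4025u_3+511u_4+35u_5+u_6+315u_2^2$ | $23229$ |

For example, $P_6$ is homotopy equivalent to the wedge of $\Sigma^5Q_3$ and fourteen 9-spheres. Its nonzero reduced homology groups are $H_9=\mathbb Z^{15}$ and $H_{10}=\mathbb Z/2$.

As a check, there are $10,66,240,260,105,15,1$ nonplanar graphs on six labelled vertices with $9,\dots,15$ edges. Their alternating sum gives $\widetilde\chi(P_6)=-15$.

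For outerplanar and $K_4$-minor-free graphs, the first polynomials are

$$
m_4=u_1,\qquad m_5=9u_1+u_2,\qquad m_6=71u_1+14u_2+u_3,
$$
$$
m_7=580u_1+155u_2+20u_3+u_4+70u_1^2.
$$
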